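# Limit laws for the total edge-length of random directional nearest-neighbour graphs in convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each point of a Poisson process of intensity $\lambda$ in a convex body $K\subset\mathbb R^d$ to its nearest neighbour within a fixed circular cone of directions. We find the limit law of the total edge length for every $d\ge2$, every $K$ and every opening angle in $(0,2\pi]$. In the plane this proves a conjecture of Georgiou, Tawhari and Wade, who treated the square: each side of $K$ aligned with the cone adds an independent non-Gaussian term to a Gaussian limit. Reflex cones give no such term. For $d\ge3$ the limit is always Gaussian, with variance of order $\lambda^{1-2/d}$, but the boundary can still contribute at this order. For cones narrower than a half-space, it does so exactly when the aligned part of $\partial K$ has positive surface area.

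## 1 Introduction

### 1.1 Overview

The total length of the nearest-neighbour graph on random points is asymptotically Gaussian [2, 7], because edges are short and distant edges are nearly independent. Both properties can fail near the boundary of the domain once edges are confined to a cone of directions. The resulting graph is the *minimal directed spanning forest* (MDSF) of Bhatt and Roy [5].

Penrose and Wade found non-Gaussian limits for its total length in the unit square when the cone is a coordinate quadrant [13] or half-plane [15]. The latter paper also covers a coordinate half-space in the $d$-cube. Georgiou, Tawhari and Wade [10] recently classified the limits in the square for all cones of angle less than $\pi$. They conjectured an extension to planar convex domains, and asked what happens for reflex cones and in higher dimensions [10, §1.4]. Related central limit theorems concern the rooted edges for the coordinatewise order in dimension $d\geq3$ [3, 6], and the radial spanning tree in a convex body [17].

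We prove the conjecture and answer both questions. No regularity of the convex body is assumed.

### 1.2 Minimal directed spanning forest

Let $d\ge2$, and let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with non-empty interior. We write $|X|$ for the Lebesgue measure of a set $X$ and $\|\cdot\|$ for the Euclidean norm.

**Definition 1.1 (Cone of directions).** Given an axis $e\in\mathbb S^{d-1}$ and an opening angle $\phi\in(0,2\pi]$, let
$$\mathcal C=\{u:\langle u,e\rangle\ge\|u\|\cos(\phi/2)\},\qquad A(x)=K\cap(x+\mathcal C).$$

**Definition 1.2 (Total edge length).** For $x\in K$ and finite $\mathcal X\subset K$, let $\xi(x,\mathcal X)$ be the distance from $x$ to the nearest point of $\mathcal X\cap A(x)\setminus\{x\}$, or $0$ if there is none. The MDSF joins each $x\in\mathcal X$ to that nearest point. For a Poisson process $\mathcal P=\mathcal P_\lambda$ of intensity $\lambda$ on $K$, put
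$$\mathcal L_\lambda=\sum_{x\in\mathcal P}\xi(x,\mathcal P).$$

**Definition 1.3 (Alignment).** For $\phi\le\pi$, a facet (a $(d-1)$-dimensional face) of $K$ is *aligned* if its outward normal makes angle $(\pi-\phi)/2$ with $e$. Equivalently, this normal is an inward normal of $\mathcal C$ along a boundary ray. For $\phi<\pi$, the *aligned boundary* is
$$\Sigma=\{x\in\partial K: A(x)\text{ is a non-degenerate line segment}\}.$$

A planar body has at most two aligned facets if $\phi<\pi$, and at most one if $\phi=\pi$. For a polytope, $\Sigma$ is the union of the aligned facets, up to a set of zero surface area.

### 1.3 Main results

Write $\widetilde F=F-\mathbb EF$ and $N_\lambda=\lambda^{1-2/d}$. Let $\mathcal Q$ be the unique mean-zero, finite-variance law solving
$$Q\overset{d}{=}UQ'+(1-U)Q''+U+U\log U+(1-U)\log(1-U),$$
where $U$ is uniform on $(0,1)$, $Q'$ and $Q''$ are copies of $Q$, and the three are independent [13]. Let $\mathcal G$ be the limit law of the centred length of the on-line nearest-neighbour graph on the unit interval, denoted $\tilde G_1$ in [15]; see also [14]. Neither law is Gaussian.

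**Theorem 1.4.** *There are constants $\sigma_{d,\phi}\in(0,\infty)$ such that, for every convex body $K$ and every axis $e$, as $\lambda\to\infty$,*
$$N_\lambda^{-1/2}\,\widetilde{\mathcal L}_\lambda\ \overset{d}{\longrightarrow}\ \sigma_{d,\phi}|K|^{1/2}Z+V,$$
*and the variances also converge. Here $Z\sim\mathcal N(0,1)$, and $V$ is independent of $Z$ and is given as follows.*

*(i) If $d=2$ and $\phi<\pi$, then $V=l_1Q_1+l_2Q_2$. Here $Q_1,Q_2\sim\mathcal Q$ are independent, and $l_1,l_2$ are the lengths of the aligned facets (zero for an absent facet).*

*(ii) If $d=2$ and $\phi=\pi$, then $V=l_1G$, where $G\sim\mathcal G$ and $l_1\ge0$ is the length of the aligned facet.*

*(iii) If $\phi>\pi$, or if $d\ge3$ and $\phi=\pi$, then $V=0$.*

*(iv) If $d\ge3$ and $\phi<\pi$, then $V\sim\mathcal N(0,b)$ for some finite $b=b(K,\mathcal C)$, and $b>0$ if and only if $\Sigma$ has positive surface area. If $K$ is a polytope, then*
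$$b=\beta_{d,\phi}\sum_{\mathcal F\text{ aligned}}\int_{\mathcal F}\chi_{\mathcal F}(x)\,dx, \tag{1.1}$$
*where $\beta_{d,\phi}\in(0,\infty)$, and $\chi_{\mathcal F}(x)$ is the length of the chord of $\mathcal F$ through $x$ in the direction of the boundary ray of $\mathcal C$ parallel to $\mathcal F$.*

Part (i) is the conjecture of [10], and for the unit square it is the main theorem of that paper. The case $\phi=2\pi$, and the aligned half-space in the cube, were also known (see [2, 11, 15]).

The order of the boundary term in (iv) has a simple explanation. At height $\tau$ above an aligned facet, $A(x)$ has dimensions of order $1\times\tau\times\sqrt\tau\times\dots\times\sqrt\tau$. Edges of macroscopic length therefore occur up to height $\lambda^{-2/d}$. There are of order $N_\lambda$ of them, which matches the order of the bulk variance in every dimension. Curved boundaries can contribute too: a truncated copy of $-\mathcal C$ has no aligned facet, yet it has $b>0$.

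The coordinatewise order, also raised in [10], has no boundary contribution at this order.

**Theorem 1.5.** *Let $d\ge3$ and $K=[0,1]^d$, and replace $\mathcal C$ by $(-\infty,0]^d$. Then $N_\lambda^{-1/2}\widetilde{\mathcal L}_\lambda\overset{d}{\to}\sigma Z$, with convergence of variances, where $\sigma\in(0,\infty)$ is the bulk constant of Theorem 3.1 for this cone.*

### 1.4 Discussion and open problems

*Earlier ideas.* The one-dimensional approximation along an aligned side is due to Penrose and Wade [13, 15] and is also used in [10]. Those papers divide the domain into regions. We divide the edges by length instead, which allows for irregular boundaries.

Lemma 2.3 is a variant of the volume-product duality between caps and polar caps used in polytope approximation [1]. The facts about line segments in Section 5 are analogues of standard properties of transport rays [8]. Counts of order $\lambda^{1-2/d}$ near a null hypersurface are familiar, at the level of expectations, in causal set theory [4].

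*Open problems.* We obtain neither rates of convergence nor a closed form for $\beta_{d,\phi}$. Power-weighted edges and non-uniform densities are not treated here.

### 1.5 Outline of the paper

Section 2 shows that edges of intermediate length are negligible. Section 3 gives the Gaussian limit for short edges. Long edges are treated in Section 4 for cases (i)–(iii) and in Section 5 for case (iv). Section 6 combines these results.

## 2 Partitioning the edges: short, intermediate, and long

### 2.1 Introduction

For Borel $X\subseteq K$, let $\mathcal L^X(r,r']$ be the total length of the edges that start in $X$ and have length in $(r,r']$. We omit $X$ when $X=K$. We shall cut the range of lengths at $M\lambda^{-1/d}$ and at $\varepsilon$, with $M$ large and $\varepsilon$ small. The aim of this section is Theorem 2.6, which bounds the variance of the middle part.

Assume $0\in K$, and let $\delta(x)$ be the distance from $x$ to $\partial K$. Positive constants $c,C$ may change from line to line. Write $D_yF=F(\mathcal P\cup\{y\})-F(\mathcal P)$, and let $\mathcal P(Y)$ be the number of points in $Y$. We use the Mecke formula and the following standard facts [12]:
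$$\operatorname{Var}F\le\lambda\int_K\mathbb E(D_yF)^2\,dy, \tag{2.1}$$
$$\operatorname{Cov}(F,\mathcal P(Y))=\lambda\int_Y\mathbb ED_yF\,dy,\qquad \operatorname{Cov}(F,\mathcal P(K))=\lambda\frac{d}{d\lambda}\mathbb EF(\mathcal P_\lambda). \tag{2.2}$$
They apply because all our functionals are bounded by a multiple of $\mathcal P(K)$.

We write $\mathrm d_p$ for the $L^p$-Wasserstein distance between laws. The metric $\mathrm d_2$ is complete, and convergence in it means convergence in distribution and of second moments. Also $\mathrm d_2(\widetilde F,\widetilde F')^2\le\operatorname{Var}(F-F')$.

### 2.2 Variance at a single scale

Fix $\varepsilon>0$, and fix $R$ such that $K$ has diameter at most $R$ and contains a ball of radius $1/R$. **Up to and including Corollary 2.5, constants depend only on $d,\phi,\varepsilon,R$.**

An edge longer than $\varepsilon$ must start in
$$K_\varepsilon=\{x\in K:\|y-x\|>\varepsilon\text{ for some }y\in A(x)\}.$$
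Up to a null set, $K_\varepsilon$ is the union over $v\in2^{\mathbb Z}$, $v\le C$, of the sets
$$S_v=\{x\in K_\varepsilon: v/2<|A(x)|\le v\}.$$
For any $X\subseteq K$ put $X(y)=\{x\in X:y\in A(x)\}$, and for $X\subseteq S_v$ put
$$\rho_v(X)=|X|+v^{-2}\int_K|X(y)|^2\,dy.$$
By Fubini's theorem,
$$\tfrac12v|X|\le\int_K|X(y)|\,dy\le v|X|,\qquad\text{and so}\qquad\rho_v(X)\le|X|+|X|^2/v. \tag{2.3}$$

**Lemma 2.1.** *For Borel $X\subseteq S_v$ and $r\in(\varepsilon,\infty]$, the mean and the variance of $\mathcal L^X(\varepsilon,r]$ are at most $C\lambda e^{-c\lambda v}\rho_v(X)$.*

*Proof.* Call $x\in X$ *exposed* if $A(x)$ contains no other Poisson point within distance $\varepsilon$ of $x$. Since $A(x)$ is star-shaped about $x$ and has diameter at most $R$, this has probability at most $e^{-c\lambda v}$. The Mecke formula gives the bound on the mean.

Adding a point $y$ can change the contribution of $x\in\mathcal P$ only if $x\in X(y)$ and $x$ is exposed. If $J$ counts these points, then
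$$|D_y\mathcal L^X(\varepsilon,r]|\le R\big(\mathbf 1\{y\in X\text{ is exposed}\}+J\big).$$
By the Mecke formula, $\mathbb EJ^2\le e^{-c\lambda v}(\lambda|X(y)|+\lambda^2|X(y)|^2)$. Apply (2.1) and (2.3), and absorb powers of $\lambda v$ into the exponential. ∎

If $\phi\ge\pi$, then $A(x)$ contains the cap $\{y\in K:\langle y-x,e\rangle\ge0\}$. These caps are nested, so
$$|S_v|\le v\quad\text{and}\quad\rho_v(S_v)\le2|S_v|\qquad(\phi\ge\pi). \tag{2.4}$$

### 2.3 Heights and planks

Suppose $\phi<\pi$ and put $n=d-1$. Choose volume-preserving linear coordinates $x=(z_x,t_x)\in\mathbb R^n\times\mathbb R$, by dilating along the axis and orthogonally to it, in which $\mathcal C=\{|z|\le-t\}$. Here $|z|$ is the standard norm on $\mathbb R^n$; edges are still measured by $\|\cdot\|$. Write $\operatorname{pr}x=z_x$.

For a unit vector $\omega\in\mathbb R^n$, let $P_\omega$ be the orthogonal projection onto $\omega^\perp$. Expanding the square gives
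$$|P_\omega z|^2\le|z-t\omega|^2\le2t\,(t-\langle\omega,z\rangle)\qquad\text{whenever }|z|\le t. \tag{2.5}$$

Define two convex functions on $\mathbb R^n$ by
$$f_K(z)=\inf\{t:(z,t)\in K\},\qquad f(z)=\min_{y\in K}\big(t_y+|z-z_y|\big).$$
Then $f\le f_K$, and $f$ is $1$-Lipschitz. The *height* of $x$ is
$$h(x)=t_x-f(z_x)=\max_{y\in K}\big(t_x-t_y-|z_x-z_y|\big).$$
We have $h\ge c\delta$ on $K$, and $h(y)\le h(x)$ for $y\in A(x)$.

For $|\omega|\le1$, define an affine function of $x$ by
$$\ell_\omega(x)=\max_{y\in K}\big(t_x-t_y-\langle\omega,z_x-z_y\rangle\big).$$
Then $\ell_\omega\ge h$ everywhere, with equality at $x$ if $\omega$ is a subgradient of $f$ at $z_x$. For $x\in K$, the value $\ell_\omega(x)$ is $C$-Lipschitz in $\omega$.

Let $\omega(x)$ be the unit vector in the direction of the shortest subgradient of $f$ at $z_x$, or a fixed unit vector if that subgradient is $0$. For $x\in K$, define the *plank*
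$$\Pi(x,\tau)=\big\{y\in K:|\ell_{\omega(x)}(y)-\ell_{\omega(x)}(x)|\le\tau,\ |P_{\omega(x)}(z_y-z_x)|^2\le\tau\big\}.$$
It is convex and has volume at most $C\tau^{d/2}$. For $\tau\le C$ it contains $x+c\tau(K-x)$, and hence a ball of radius $c\tau$.

**Lemma 2.2.** *Let $x,x'\in K_\varepsilon$ have height at most $\tau$, and let $B\ge1$.*

*(a) For $y\in A(x)$, we have $0\le\ell_{\omega(x)}(y)\le C\tau$ and $|z_x-z_y-(t_x-t_y)\omega(x)|^2\le C\tau$.*

*(b) For every unit vector $\omega$, we have $|\omega-\omega(x)|^2\le C(\ell_\omega(x)+\tau)$.*

*(c) If $A(x)\cap A(x')\ne\emptyset$ and $|\omega(x)-\omega(x')|^2\le B\tau$, then $A(x')\subseteq\Pi(x,CB\tau)$. In particular, $A(x)\subseteq\Pi(x,C\tau)$.*

*(d) If $h(x)>\tau/2$, then $|\Pi(x,B\tau)|\le C_B|A(x)|$.*

*Proof.* Choose $\bar y\in A(x)$ with $\|x-\bar y\|>\varepsilon$, and write $x-\bar y=(\bar z,\bar t)$. Then $|\bar z|\le\bar t$ and $c\le\bar t\le C$.

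(a) If $\omega_0$ is the shortest subgradient at $z_x$, then
$$\tau\ge\ell_{\omega_0}(x)\ge\bar t-\langle\omega_0,\bar z\rangle\ge c(1-|\omega_0|).$$
Hence $|\omega(x)-\omega_0|\le C\tau$, and so $\ell_{\omega(x)}(x)\le C\tau$. For $(z,t)=x-y$ we get
$$0\le t-\langle\omega(x),z\rangle=\ell_{\omega(x)}(x)-\ell_{\omega(x)}(y)\le C\tau.$$
Now use (2.5).

(b) By (2.5), $|\omega-\bar z/\bar t|^2\le C\ell_\omega(x)$ for every unit $\omega$. Apply this to both $\omega$ and $\omega(x)$.

(c) Write $\omega=\omega(x)$. Take $y\in A(x)\cap A(x')$ and $y'\in A(x')$, so that
$$y'-x=-(x'-y')+(x'-y)-(x-y).$$
Each bracket is a vector $(z,t)$ with $|z|\le t\le C$ and $t-\langle\omega',z\rangle\le C\tau$, where $\omega'$ is $\omega(x)$ or $\omega(x')$. By (2.5),
$$0\le t-\langle\omega,z\rangle=(t-\langle\omega',z\rangle)+\langle\omega'-\omega,z-t\omega'\rangle+\tfrac t2|\omega-\omega'|^2\le CB\tau.$$
A second use of (2.5) gives $|P_\omega z|^2\le CB\tau$. Add the three vectors.

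(d) Let $y_0\in A(x)$ be the midpoint of $\bar y$ and a maximizer in the formula for $h(x)$. Then $u_0=x-y_0=(z,t)$ satisfies $t\ge c$ and $t-|z|\ge\tau/4$. For the bilinear form $[(z,t),(z',t')]=tt'-\langle z,z'\rangle$, this gives $[u_0,u_0]\ge c\tau$.

We may assume that $B$ is large enough that $y_0\in\Pi(x,B\tau)$. Splitting $z$ into its components along and orthogonal to $\omega(x)$ shows that $|[u,u']|\le C_B\tau$ for all $u,u'\in x-\Pi(x,B\tau)$. So there is $\eta=\eta(B)>0$ such that, for every such $u$, the vector $(1-\eta)u_0+\eta u$ has positive square and positive last coordinate. It therefore lies in $-\mathcal C$. By convexity of $K$, we obtain $(1-\eta)y_0+\eta\,\Pi(x,B\tau)\subseteq A(x)$. ∎

If $d=2$, then $\Pi(x,Ch(x))$ contains a segment of length $\varepsilon$ and a disc of radius $ch(x)$. Parts (a) and (d) give
$$\min\{\ell_1(x),\ell_{-1}(x)\}\le Ch(x)\le C|A(x)|\qquad(x\in K_\varepsilon). \tag{2.6}$$
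Thus $S_v$ lies in two strips of width $Cv$, and $\rho_v(S_v)\le Cv$ by (2.3).

### 2.4 Overlap of planks in higher dimensions

For $d\ge3$, many essentially different planks can pass through one point. We control their number in mean square.

Let $g:\mathbb R^n\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, and fix $B\ge2$. If $|z|\le B$ and $g(z)<\infty$, let $H_\tau(z)$ be the set of $\omega\in\mathbb R^n$ with $|\omega|\le B$ and
$$g(z')\ge g(z)+\langle\omega,z'-z\rangle-\tfrac12|z'-z|^2-\tau\qquad\text{for all }z'.$$
Otherwise let $H_\tau(z)=\emptyset$.

**Lemma 2.3.** $\int|H_\tau(z)|^2\,dz\le C_{n,B}\,\tau^n$.

*Proof.* For $p\in\mathbb R^n$ put
$$q_p(z)=g(z)+\tfrac12|z-p|^2-\min_{z'}\big(g(z')+\tfrac12|z'-p|^2\big)\ge0.$$
If $p-z\in H_\tau(z)$, then $q_p(z)\le\tau$. The integral equals $2^n$ times the measure of the set of triples $(p,u,z)$ with $p\pm u-z\in H_\tau(z)$. All such triples have $|p|\le2B$.

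Fix $p$, and let $W=\{q_p\le\tau\}$, a compact convex set. Since $q_p(z)$ is convex in $p$, every triple has $z\in W$. Moreover, for $z'\in W$,
$$0\le q_{p\pm u}(z')=q_{p\pm u}(z)+q_p(z')-q_p(z)\mp\langle u,z'-z\rangle\le2\tau\mp\langle u,z'-z\rangle.$$
So, with $\circ$ denoting the polar,
$$(z,u)\in W\times W^*,\qquad W^*=4\tau\,(W-W)^\circ. \tag{2.7}$$
If $|W|=0$, this set is null. Otherwise the Blaschke–Santaló inequality gives $|W||W^*|\le C_n\tau^n$. Integrate over $p$. ∎

**Proposition 2.4.** *Let $d\ge3$ and $\phi<\pi$. The set $S_{v,\tau}=\{x\in S_v:\tau/2<h(x)\le\tau\}$ is empty unless $cv^{2/d}\le\tau\le C$, and*
$$\rho_v(S_{v,\tau})\le C(v/\tau)^{2/(d-2)}.$$

*Proof.* The first claim follows from Lemma 2.2(c). Write $X=S_{v,\tau}$. We attach a tube of approximate subgradients to each point of $X$, and then count disjoint tubes.

*Step 1: construction of the tubes.* Let $x\in X$ and $\omega=\omega(x)$. Take a plank $\Pi=\Pi(x,C\tau)$ containing $A(x)$ and $\Pi(x,\tau)$. By Lemma 2.2(d), it has volume at most $Cv$. It contains a ball of radius $c\tau$, so $|\operatorname{pr}\Pi|\le Cv/\tau$.

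The diameter of $\operatorname{pr}\Pi$ is at least $c$. For small $\tau$ this follows from Lemma 2.2(a) applied to a distant point of $A(x)$, and otherwise it follows from the ball. By John's ellipsoid theorem, $\operatorname{pr}\Pi$ therefore has width at most $C(v/\tau)^{1/(d-2)}$ in some direction. So there is $u=u(x)\in\mathbb R^n$ with
$$|u|=\varrho:=c\tau(\tau/v)^{1/(d-2)},\qquad|\langle u,z_{x'}-z_x\rangle|\le\tau\quad(x'\in\Pi).$$
The ball inside $\Pi$ shows that $\varrho\le C$.

Any $x'\in K$ can be moved towards $x$ until it lies in $\Pi(x,\tau)$. Hence
$$|\langle u,z_{x'}-z_x\rangle|\le\tau+|\ell_\omega(x')-\ell_\omega(x)|+\sqrt\tau\,|P_\omega(z_{x'}-z_x)|.$$
Combine this with $\ell_\omega(x')\ge0$ and Lemma 2.2(a). For all $y\in A(x)$, $x'\in K$ and $s\in[0,1]$, we get
$$t_{x'}-t_y-\langle\omega+su,z_{x'}-z_y\rangle\ge-C\tau-\sqrt\tau\,|z_{x'}-z_y|. \tag{2.8}$$
The *tube* of $x$ is the $\sqrt\tau$-neighbourhood of the segment $[\omega,\omega+u/2]$. Its volume is at least $c\varrho\tau^{(n-1)/2}$. By (2.8), for every $y\in A(x)$ it lies in $H_{C\tau}(z_y)$, defined with $g=f_K$ and a large constant $B$.

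*Step 2: disjointness.* Let $x,x'\in X(y)$ with $t_x=t_{x'}$, and write $\omega',u'$ for the vectors attached to $x'$. Put $\Delta=z_{x'}-z_x$ and $\vartheta=|\omega'-\omega|$. Lemma 2.2(a) gives $|\Delta|\le C(\vartheta+\sqrt\tau)$. Parts (a) and (b) give
$$\langle\omega'-\omega,\Delta\rangle=\ell_\omega(x')-\ell_\omega(x)+\ell_{\omega'}(x)-\ell_{\omega'}(x')\ge c\vartheta^2-C\tau.$$
Apply (2.8) with $y=x$, and again with the roles of $x$ and $x'$ exchanged. For $s,s'\in[0,1]$, this gives
$$\langle\omega'+s'u'-\omega-su,\Delta\rangle\ge-C\tau-2\sqrt\tau\,|\Delta|.$$
If the tubes meet, we can choose $s,s'$ with $|\omega'+s'u'/2-\omega-su/2|\le2\sqrt\tau$. Averaging the last two displays then gives $c\vartheta^2\le C\tau+3\sqrt\tau|\Delta|$. Hence $\vartheta\le C_1\sqrt\tau$ for a constant $C_1$.

*Step 3: counting.* In a slice $X(y)\cap\{t=t_0\}$, take a maximal family of points $x_i$ whose directions $\omega(x_i)$ are more than $C_1\sqrt\tau$ apart. Their tubes are disjoint, so there are at most $\lfloor k(y)\rfloor$ of them, where
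$$k(y)=C\varrho^{-1}\tau^{-(n-1)/2}|H_{C\tau}(z_y)|.$$
By Lemma 2.2(c), the planks $\Pi(x_i,C\tau)$ cover the slice. Each is convex, has volume at most $Cv$, and has extent at least $c$ in the $t$-direction. So its slices have $n$-volume at most $Cv$. Integrating over $t_0$,
$$|X(y)|\le Cv\lfloor k(y)\rfloor\le Cv\min\{k(y),k(y)^2\}.$$
Also $X(y)$ is empty unless $0\le t_y-f(z_y)\le\tau$. By (2.3) and Lemma 2.3,
$$\rho_v(X)\le C\int_{K\cap\{h\le\tau\}}k(y)^2\,dy\le C\tau\cdot\varrho^{-2}\tau^{-(n-1)}\cdot\tau^n\le C(v/\tau)^{2/(d-2)}.\qquad∎$$

### 2.5 Summing over scales

We return to general $d$ and $\phi$.

**Corollary 2.5.** *Let $X\subseteq K$ be Borel and $r\in(\varepsilon,\infty]$. The mean and the variance of $\mathcal L^X(\varepsilon,r]$ are at most:*

*(a) $CN_\lambda e^{-cT}$, if $T\ge0$ and $|A(x)|\ge T/\lambda$ on $X$;*

*(b) $C$, if $\phi\ge\pi$;*

*(c) $CN_\lambda T^{-2/(d-2)}$, if $d\ge3$, $\phi<\pi$, $T>0$ and $h\ge T\lambda^{-2/d}$ on $X$.*

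*Proof.* Intersect $X$ with the sets $S_v$, or with the sets $S_{v,\tau}$, $\tau\in2^{\mathbb Z}$, when $d\ge3$ and $\phi<\pi$. Apply Lemma 2.1 to each piece, using (2.4), (2.6) or Proposition 2.4. Then add the means, and add the standard deviations.

The sums over $\tau$ are geometric and are dominated by the smallest $\tau$. This is at least $cv^{2/d}$, where the bound of Proposition 2.4 is $Cv^{2/d}$. In (c) it is also at least $T\lambda^{-2/d}$. For the sums over $v$, use
$$\sum_{v\in2^{\mathbb Z},\,v\ge T/\lambda}v^\alpha e^{-c\lambda v}\le C_\alpha\lambda^{-\alpha}e^{-cT/2}\qquad(\alpha>0),$$
and note that $v\le Cv^{2/d}$ whenever $S_v\neq\emptyset$. ∎

**Theorem 2.6.** *There are constants $c,C$, depending only on $K$ and $\mathcal C$, such that for all Borel $X\subseteq K$, all $M\ge1$ and all $\varepsilon\ge M\lambda^{-1/d}$,*
$$\operatorname{Var}\mathcal L^X(M\lambda^{-1/d},\varepsilon]\le CN_\lambda(\varepsilon+e^{-cM}).$$

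*Proof.* Let $\lambda^{-1/d}\le r\le\operatorname{diam}K$ and $r<r'\le2r$. Partition $\mathbb R^d$ into cubes $\Gamma$ of side $r$, and let $\Gamma^*$ be the concentric cube of side $7r$. The variable $\mathcal L^{X\cap\Gamma}(r,r']$ is unchanged if $K$ is replaced by $K\cap\Gamma^*$. It is thus independent of all but boundedly many of the others, and
$$\operatorname{Var}\mathcal L^X(r,r']\le C\sum_\Gamma\operatorname{Var}\mathcal L^{X\cap\Gamma}(r,r'].$$

If $x\in K\cap\Gamma$, then $K\cap\Gamma^*$ contains $x+(r/\operatorname{diam}K)(K-x)$. So Corollary 2.5 applies to all the bodies $r^{-1}(K\cap\Gamma^*)$ with one value of $R$, with threshold $1$, and with intensity $\mu=\lambda r^d$. By part (a), each term is at most $Cr^2\mu^{1-2/d}=CN_\lambda r^d$. If $\Gamma^*\subseteq K$, we may take $T=c\mu$ and gain a factor $e^{-c\mu}$.

There are $O(r^{-d})$ cubes with $\Gamma^*\subseteq K$, and $O(r^{1-d})$ other cubes meeting $K$. Therefore
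$$\operatorname{Var}\mathcal L^X(r,r']\le CN_\lambda(r+e^{-c\lambda r^d}).$$
Add the standard deviations over $r=2^jM\lambda^{-1/d}<\varepsilon$, $j\ge0$. ∎

## 3 Gaussian limits from the bulk

### 3.1 Introduction

Short edges have a finite range of dependence, so standard methods apply to them.

**Theorem 3.1.** *For each $M\ge1$ there are sets $X_\lambda\subseteq\{x\in K:\delta(x)>(M+1)\lambda^{-1/d}\}$ and a constant $\sigma_M\geq0$, depending only on $M,d,\phi$, such that*
$$N_\lambda^{-1/2}\widetilde{\mathcal L}^{X_\lambda}(0,M\lambda^{-1/d}]\to\sigma_M|K|^{1/2}Z\ \text{ in }\mathrm d_2,\qquad\operatorname{Var}\mathcal L^{K\setminus X_\lambda}(0,M\lambda^{-1/d}]=o(N_\lambda).$$
*As $M\to\infty$, $\sigma_M$ converges to a limit $\sigma_{d,\phi}\in(0,\infty)$.*

The following criterion will also be used for long edges.

**Lemma 3.2.** *Let $\nu_\lambda\to\infty$, and let $F=F_\lambda$ depend only on the points in a set of volume at most $C\nu_\lambda/\lambda$. Suppose that for each $y$ there is a set $\Xi(y)$, of volume at most $C/\lambda$, such that for all configurations $D_yF$ depends only on the points in $\Xi(y)$ and $|D_yF|\le C(1+\mathcal P(\Xi(y)))$. Then $\operatorname{Var}F=O(\nu_\lambda)$ and*
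$$\mathrm d_2\big(\widetilde F,(\operatorname{Var}F)^{1/2}Z\big)=o(\nu_\lambda^{1/2}).$$

*Proof.* The variance bound follows from (2.1). All first and second differences of $F$ have $L^4$ norm at most some constant $a$. The second-order Poincaré inequality [11, Theorem 1.1], with Hölder's inequality, gives
$$\mathrm d_1\Big(\frac{\widetilde F}{\sqrt{\operatorname{Var}F}},Z\Big)\le\frac{5a^2\sqrt{J_2}}{\operatorname{Var}F}+\frac{a^3J_1}{(\operatorname{Var}F)^{3/2}}.$$
Here $J_1$ is $\lambda$ times the measure of $\{y:D_yF\not\equiv0\}$. Likewise $J_2$ is $\lambda^3$ times the measure of the set of triples with $D_{y_1}D_{y_3}F\not\equiv0$ and $D_{y_2}D_{y_3}F\not\equiv0$. Both are $O(\nu_\lambda)$. This proves the claim along subsequences on which $\operatorname{Var}F/\nu_\lambda$ has a positive limit. If the limit is zero, the claim is trivial. ∎

### 3.2 Proof of the central limit theorem

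*Proof of Theorem 3.1.* Dilate space by $\lambda^{1/d}$ and partition it into unit cubes. Let $X_\lambda$ correspond to the cubes inside $\lambda^{1/d}K$ at distance more than $M+1$ from its boundary. There are $(1+o(1))\lambda|K|$ of these, and $o(\lambda)$ other cubes meet the body.

The edges of length at most $M$ starting in a cube have total length at most $M$ times the number of points in it. They depend only on points within distance $M$ of the cube. So the other cubes contribute variance $o(\lambda)$.

The contribution $F$ of the retained cubes is a partial sum of a stationary random field with finite range of dependence. Hence $\operatorname{Var}F/\lambda\to\sigma_M^2|K|$, where $\sigma_M^2$ is the sum of the covariances of that field. Lemma 3.2, with $\nu_\lambda=\lambda$, gives the Gaussian limit. Rotating $K$ and $\mathcal C$ together shows that $\sigma_M$ does not depend on $e$. By Theorem 2.6, $\sigma_M$ is Cauchy as $M\to\infty$.

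It remains to prove positivity. Let $\kappa$ be the volume of the part of $\mathcal C$ in the unit ball. If the intensity after dilation is changed from $1$ to $\theta$, the mean of $F$ becomes
$$\lambda|X_\lambda|\int_0^{\kappa M^d}(u/\kappa)^{1/d}\theta^2e^{-\theta u}\,du.$$
Differentiate at $\theta=1$, and use (2.2) and the Cauchy–Schwarz inequality:
$$\sigma_M\ge\int_0^{\kappa M^d}(u/\kappa)^{1/d}(2-u)e^{-u}\,du\ \longrightarrow\ \kappa^{-1/d}\big(1-\tfrac1d\big)\Gamma\big(1+\tfrac1d\big)>0.\qquad∎$$

## 4 Boundary effects

### 4.1 Introduction

This section and the next prove the following result on long edges.

**Theorem 4.1.** *For $\varepsilon,T>0$ there are sets $U=U(\lambda,\varepsilon,T)\subseteq K$ and random variables $V_{\varepsilon,T}$ such that:*

*(a) $\lim_{T\to\infty}\limsup_{\lambda\to\infty}N_\lambda^{-1}\operatorname{Var}\mathcal L^{K\setminus U}(\varepsilon,\infty]=0$;*

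*(b) $\delta\le CT\lambda^{-2/d}$ on $A(x)$, for every $x\in U$;*

*(c) $N_\lambda^{-1/2}\widetilde{\mathcal L}^U(\varepsilon,\infty]\to V_{\varepsilon,T}$ in $\mathrm d_2$ as $\lambda\to\infty$;*

*(d) $\lim_{\varepsilon\to0}\lim_{T\to\infty}V_{\varepsilon,T}=V$ in $\mathrm d_2$, with $V$ as in Theorem 1.4.*

Once (a) and (c) hold, the limits in (d) exist and need only be identified. Indeed, (a) makes $V_{\varepsilon,T}$ Cauchy in $T$, with some limit $V_\varepsilon$. Theorem 2.6 then makes $V_\varepsilon$ Cauchy in $\varepsilon$, with some limit $V_0$. Moreover,
$$N_\lambda^{-1/2}\widetilde{\mathcal L}(\varepsilon,\infty]\to V_\varepsilon\ \text{ in }\mathrm d_2,\qquad\mathrm d_2(V_\varepsilon,V_0)\le C\sqrt\varepsilon, \tag{4.1}$$
with $C$ independent of $\varepsilon$.

### 4.2 Wide cones

*Proof of Theorem 4.1 in case (iii).* Take $U=\emptyset$, so that only (a) needs proof. For $d\ge3$ it follows from Corollary 2.5(b).

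Let $d=2$ and $\phi>\pi$. Then $\mathcal C$ is the union of the closed half-planes through $0$ that it contains. For $x\in S_v$, one of these half-planes, translated to $x$, contains a point of $K$ at distance more than $\varepsilon$ from $x$. Its intersection with $K$ is convex and also contains a half-disc of radius $\delta(x)$. So $\delta(x)\le Cv$.

The inward normals of these half-planes fill an arc, and $K$ has only countably many facets. Choose a normal in the arc in whose direction $K$ has a unique extreme point $x_*$. Every $x\in S_v$ lies in a cap of area at most $v$ in this direction. Hence $S_v$ lies in a disc about $x_*$ of radius $\eta(v)$, where $\eta(v)\to0$ as $v\to0$.

The intersection of that disc with $K$ is convex, with perimeter at most $2\pi\eta(v)$, and $S_v$ lies within $Cv$ of its boundary. So $|S_v|=o(v)$. By Lemma 2.1 and (2.4), the standard deviation of $\mathcal L(\varepsilon,\infty]$ is at most $C\sum_v(\lambda|S_v|e^{-c\lambda v})^{1/2}$, which tends to $0$. ∎

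### 4.3 The one-dimensional models

Take a unit-intensity Poisson process of points $(s,a)$ in $[0,l]\times[0,T]$, and measure distance by the $s$-coordinate alone. Join each point to the nearest point that has smaller $a$ and, in case (i), also smaller $s$, if there is one. Let $\Lambda_{l,T}$ be the total length, and let $\Lambda_{l,T}(r,r']$ be the part from edges with length in $(r,r']$.

In case (i) this graph is the directed linear forest on a Poisson number of uniform points. In case (ii) it is the on-line nearest-neighbour graph. It is known that, as $T\to\infty$,
$$\widetilde\Lambda_{l,T}\overset d\to lQ\ \text{ in case (i)},\qquad\widetilde\Lambda_{l,T}\overset d\to lG\ \text{ in case (ii)}, \tag{4.2}$$
with $Q\sim\mathcal Q$ and $G\sim\mathcal G$. The first limit is [13, Theorem 3.1], Poissonized in [10, §4.5]. The second is [15, Lemma 3.2].

**Lemma 4.2.** $\operatorname{Var}\Lambda_{l,T}(0,\varepsilon]\le Cl\varepsilon$, *with $C$ an absolute constant.*

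*Proof.* Fix $r>0$. Call $(s,a)$ exposed if one of the rectangles $(s-r,s)\times(0,a)$ and $(s,s+r)\times(0,a)$ lies in the domain and is empty. This has probability at most $2e^{-ra}$. Two points with second coordinates $a,a'$ are both exposed with probability at most $2e^{-r(a+a')/2}$.

Adding $y=(s,a)$ changes $\Lambda_{l,T}(r,2r]$ by at most $2r$ times the number of exposed points in $[s-2r,s+2r]\times[a,T]$, including $y$ if it is exposed. By the Mecke formula, this number has second moment at most $Ce^{-ra/2}$. So (2.1) gives $\operatorname{Var}\Lambda_{l,T}(r,2r]\le Clr$. Add the standard deviations over $r=2^{-j}\varepsilon$, $j\ge1$. ∎

### 4.4 Convergence to the planar boundary limit

*Proof of Theorem 4.1 in cases (i) and (ii).* Consider the supporting lines of $K$ whose outward normals are inward normals of $\mathcal C$. There are two non-parallel lines in case (i), and one line in case (ii). The $i$th line meets $K$ in a segment of length $l_i\ge0$. Let $\delta_i$ be the distance to this line, and put
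$$U_i=\{x\in K:\delta_i(x)\le T/\lambda\},\qquad U=\textstyle\bigcup_iU_i.$$
For $x\in U_i$ we have $A(x)\subseteq U_i$, which gives (b).

Next, $\min_i\delta_i(x)\le C|A(x)|$ on $K_\varepsilon$. In case (i) this is (2.6). In case (ii), $A(x)$ is a convex cap containing a segment of length $\varepsilon$ and a disc of radius $c\delta_1(x)$. So (a) follows from Corollary 2.5(a).

On $U_i$, use the position $s$ along the line and $a=\lambda\delta_i$ as coordinates. The process then has unit intensity. With a suitable origin, $U_i$ converges in measure to $[0,l_i]\times[0,T]$, by convexity. In case (i) we also have $\lambda|U_1\cap U_2|\to0$. So we can couple the processes in the sets $U_i$ with independent unit-intensity processes on these rectangles, so that they agree with probability tending to one.

Fix two points $x,y$ of one rectangle, with distinct coordinates. As $\lambda\to\infty$, their Euclidean distance tends to $|s_x-s_y|$. For large $\lambda$, we have $y\in x+\mathcal C$ exactly when $a_y<a_x$ and, in case (i), $s_y<s_x$, for the appropriate orientation of the line. The limiting processes are a.s. finite and have no ties. Hence
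$$\mathcal L^U(\varepsilon,\infty]\overset d\to\sum_i\Lambda_{l_i,T}(\varepsilon,\infty],$$
with independent summands. The left side is at most $C\mathcal P(U)$, which has bounded moments of every order. So (c) holds with $V_{\varepsilon,T}=\sum_i\widetilde\Lambda_{l_i,T}(\varepsilon,\infty]$.

By Lemma 4.2, $V_{\varepsilon,T}$ is within $C\sqrt\varepsilon$ of $\sum_i\widetilde\Lambda_{l_i,T}$ in $L^2$, uniformly in $T$. Now (4.2) identifies the limit in (d). ∎

## 5 Boundary effects for narrow cones in higher dimensions

### 5.1 Introduction

We now prove Theorem 4.1 in case (iv), using the coordinates of Section 2.3. Put
$$\tau=\lambda^{-2/d},\qquad U=\{x\in K_\varepsilon:h(x)\le T\tau\},\qquad F=\mathcal L^U(\varepsilon,\infty].$$
Thus $\lambda\tau=N_\lambda$ and $\lambda\tau^{d/2}=1$. Part (a) follows from Corollary 2.5(c). Part (b) holds because $c\delta(y)\le h(y)\le h(x)$ for $y\in A(x)$. Part (c) is the following statement.

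**Proposition 5.1.** *For some $b_{\varepsilon,T}\in[0,\infty)$, we have $N_\lambda^{-1/2}\widetilde F\to\mathcal N(0,b_{\varepsilon,T})$ in $\mathrm d_2$.*

It follows that $V_0\sim\mathcal N(0,b)$, where $b=\lim_{\varepsilon\to0}\lim_{T\to\infty}b_{\varepsilon,T}$. We prove the proposition in Sections 5.2–5.4, where constants may depend on $K,\mathcal C,\varepsilon,T$. The assertions about $b$ are proved in Section 5.5.

### 5.2 Points lying in many planks

Let $\Omega_\tau(z)$ be the set of *unit* vectors $\omega$ such that
$$f(z')\ge f(z)+\langle\omega,z'-z\rangle-\tau\qquad\text{for all }z'.$$
Let $\Omega^+_\tau(z)$ be its $\sqrt\tau$-neighbourhood in $\mathbb R^n$.

For $\eta>0$, let $E_\eta$ be the closed set of points $z_0$ for which some unit vector $\omega_0$ satisfies $f(z_0-\eta\omega_0)=f(z_0)-\eta$. Since $f$ is $1$-Lipschitz, $\omega_0$ is then the only subgradient at $z_0$, so $\omega_0=\nabla f(z_0)$. For such $z_0$, any $z$, and $\omega\in\Omega_\tau(z)$,
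$$f(z_0)-\eta\ge f(z)+\langle\omega,z_0-\eta\omega_0-z\rangle-\tau\ge f(z_0)+\langle\omega_0-\omega,z-z_0\rangle-\eta\langle\omega,\omega_0\rangle-\tau.$$
Therefore
$$\tfrac\eta2|\omega-\omega_0|^2\le\tau+|\omega-\omega_0|\,|z-z_0|. \tag{5.1}$$
This also holds with $0$ in place of $\tau$, which shows that $\nabla f$ is Lipschitz on $E_\eta$.

**Lemma 5.2.** *We have*
$$\lim_{k\to\infty}\limsup_{\tau\to0}\ \tau^{-n}\int_{\operatorname{pr}K}|\Omega_\tau^+(z)|^2\,\mathbf 1\{\operatorname{diam}\Omega_\tau(z)>k\sqrt\tau\}\,dz=0.$$

*Proof.* For $g=f$ and $\tau\le1$, we have $\Omega^+_\tau(z)\subseteq H_{2\tau}(z)$. As in Lemma 2.3, the integral is $2^n$ times the measure of the set of triples $(p,u,z)$ with
$$z\in\operatorname{pr}K,\qquad p\pm u-z\in\Omega^+_\tau(z),\qquad\operatorname{diam}\Omega_\tau(z)>k\sqrt\tau.$$
Here $p$ ranges over a bounded set. The section at $p$ lies in the set $W\times W^*$ of (2.7), with $2\tau$ in place of $\tau$, so it has measure at most $C\tau^n$. By the reverse Fatou lemma, it suffices to show that for almost every $p$ the section has measure $o(\tau^n)$ once $k$ is large enough.

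Let $\hat z(p)$ minimize $q_p$, and put $\hat\omega(p)=p-\hat z(p)$. This is a subgradient of $f$ at $\hat z(p)$, so $|\hat\omega(p)|\le1$. Strong convexity of $q_p$ gives $|z-\hat z(p)|\le2\sqrt\tau$ on $W$.

Suppose first that $|\hat\omega(p)|<1$. In the section, both vectors $\hat\omega(p)\pm u$ are within $3\sqrt\tau$ of the unit sphere. Hence $|u|^2=1-|\hat\omega(p)|^2+O(\sqrt\tau)$. So $u$ lies in a spherical shell whose radii have ratio tending to $1$. Such a shell contains a fraction $o(1)$ of any set star-shaped about $0$, and in particular of $W^*$. The section therefore has measure $o(\tau^n)$.

Suppose next that $\hat z(p)\in E_\eta$ for some $\eta>0$. Then (5.1) gives $\operatorname{diam}\Omega_\tau(z)\le C_\eta\sqrt\tau$ on $W$. So the section is empty for large $k$.

It remains to show that the Borel set $E^*$ of all other $p$ is null. Put $\Phi_s(p)=p+s\hat\omega(p)$ for $s>0$. If $p\in E^*$, then $\hat\omega(p)$ is a unit subgradient, so $f$ increases at unit rate along the ray from $\hat z(p)$ in that direction. Hence $\hat z(\Phi_s(p))=\hat z(p)+s\hat\omega(p)$. This point lies in $E_s$, but in no $E_\eta$ with $\eta>s$. The sets $\Phi_s(E^*)$, $s>0$, are therefore disjoint.

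Monotonicity of subgradients gives $\langle\hat\omega(p)-\hat\omega(p'),p-p'\rangle\ge|\hat\omega(p)-\hat\omega(p')|^2$. So $\Phi_s$ is Lipschitz and does not decrease distances, whence $|\Phi_s(E^*)|\ge|E^*|$. Uncountably many disjoint sets cannot all have positive measure, so $|E^*|=0$. ∎

By Lemma 2.2(a), and because $\ell_\omega\ge0$ on the graph of $f$, there is a constant $B$ such that $\omega(x)\in\Omega_{B\tau}(z_y)$ whenever $x\in U$ and $y\in A(x)$. Define
$$Y=\{y\in K:h(y)\le T\tau,\ \Omega_{B\tau}(z_y)\ne\emptyset\},\qquad Y_k=\{y\in Y:\operatorname{diam}\Omega_{B\tau}(z_y)>k\sqrt{B\tau}\}.$$
Then $F$ depends only on $\mathcal P\cap Y$, and $\lambda|Y|\le CN_\lambda$.

Put $m(y)=\lambda|U(y)|$. The set $\Omega_{B\tau}(z_y)$ can be covered by at most $C\tau^{-n/2}|\Omega^+_{B\tau}(z_y)|$ balls of radius $2\sqrt{B\tau}$. By Lemma 2.2(c), the points $x\in U(y)$ with $\omega(x)$ in one such ball lie in a single plank of volume at most $C/\lambda$. So $1+m(y)\le C\tau^{-n/2}|\Omega^+_{B\tau}(z_y)|$ on $Y$, and Lemma 5.2 gives
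$$\eta_k:=\limsup_{\lambda\to\infty}N_\lambda^{-1}\lambda\int_{Y_k}(1+m(y))^2\,dy\longrightarrow0\qquad(k\to\infty). \tag{5.2}$$

If $x\in U$ and $\omega\in\Omega_{B\tau}(z_x)$, then $\ell_\omega(x)\le h(x)+B\tau$. So Lemma 2.2(b) shows that $U\cap Y_k=\emptyset$ for large $k$, and we consider only such $k$. Finally, Lemma 2.2(c) gives
$$x,x'\in U,\quad A(x)\cap A(x')\not\subseteq Y_k\quad\Longrightarrow\quad A(x')\subseteq\Pi_k(x):=\Pi(x,Ck^2\tau). \tag{5.3}$$
We have $\lambda|\Pi_k(x)|\le C_k$, and hence $m\le C_k$ off $Y_k$.

### 5.3 Normal approximation

Let $F_k=F(\mathcal P\setminus Y_k)$. Both $|D_yF|$ and $|D_yF_k|$ are at most $C(1+\mathcal P(U(y)))$. Moreover, $D_yF_k$ vanishes unless $y\in A(x)\setminus Y_k$ for some $x\in U$. In that case, by (5.3), it depends only on the points in $\Pi_k(x)$, a set which contains $U(y)$. So Lemma 3.2 applies to $F_k$ with $\nu_\lambda=N_\lambda$.

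We bound $\operatorname{Var}(F-F_k)$ by (2.1). Fix $j<k$. The integral over $Y_j$ contributes at most $(C\eta_j+o(1))N_\lambda$.

For $y\in Y\setminus Y_j$, the fourth moment of $D_y(F-F_k)$ is at most $C_j$. This difference vanishes unless some $x\in(\mathcal P\cup\{y\})\cap U(y)$ has a Poisson point in $A(x)\cap Y_k$. Call this event $\mathcal E_y$. Since $\lambda|A(x)|\le C$ on $U$, the Mecke formula gives
$$\lambda\int_Y\mathbb P(\mathcal E_y)\,dy\le\lambda\int_U(1+\lambda|A(x)|)\,\lambda|A(x)\cap Y_k|\,dx\le C\lambda\int_{Y_k}m(y)\,dy.$$
By the Cauchy–Schwarz inequality,
$$\limsup_{\lambda\to\infty}N_\lambda^{-1}\operatorname{Var}(F-F_k)\le C\eta_j+C_j\sqrt{\eta_k}.$$
Letting $k\to\infty$ and then $j\to\infty$, we conclude that
$$\mathrm d_2\big(\widetilde F,(\operatorname{Var}F)^{1/2}Z\big)=o(N_\lambda^{1/2}). \tag{5.4}$$

### 5.4 Convergence of the variance

If $x\in K$ and $h(x)>0$, then $A(x)$ has interior points. If $h(x)=0$, then $A(x)$ is a convex subset of $x+\partial\mathcal C$, so it is a point or a segment. Thus
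$$\Sigma=\{x\in K:h(x)=0,\ A(x)\ne\{x\}\}.$$
In particular, $\Sigma$ lies on the Lipschitz graph of $f$. It has positive surface area exactly when $|\operatorname{pr}\Sigma|>0$.

Let $x_0=(z,f(z))\in\Sigma$. Then $\omega=\nabla f(z)$ is a unit vector, and $I=\{s:x_0+s(\omega,1)\in K\}$ is a non-degenerate interval. For $s\in I$, both $f$ and $f_K$ take the value $f(z)+s$ at $z+s\omega$, and both have $\omega$ as a subgradient there. Introduce local coordinates
$$\Psi_\tau(s,w,a)=x_0+s(\omega,1)+(\sqrt\tau\,w,\tau a),\qquad(s,w,a)\in\mathbb R\times\omega^\perp\times\mathbb R.$$
The Jacobian is $\tau^{d/2}=1/\lambda$, so $\mathcal P$ has unit intensity in these coordinates. On $K$, the coordinate $s$ is bounded and $a\ge0$. A difference of two points, with coordinates $(s,w,a)$, lies in $-\mathcal C$ if and only if
$$s+\tau a\ge0\quad\text{and}\quad|w|^2\le2sa+\tau a^2. \tag{5.5}$$
Its length tends to $|s|\,\|(\omega,1)\|$ as $\tau\to0$, and the factor $\|(\omega,1)\|$ depends only on $d$ and $\phi$.

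**Lemma 5.3.** *For almost every $z\in\operatorname{pr}\Sigma$, the point $z$ is interior to $\operatorname{pr}K$ and the following holds. There are continuous functions $\theta,\theta_K$ on $\operatorname{int}I\times\omega^\perp$, vanishing when $w=0$, such that as $\tau\to0$,*
$$\tau^{-1}h(\Psi_\tau(s,w,a))\to a-\theta(s,w)\qquad\text{for }s\in\operatorname{int}I,$$
$$\mathbf 1\{\Psi_\tau(s,w,a)\in K\}\to\mathbf 1\{s\in\operatorname{int}I,\ a>\theta_K(s,w)\}\qquad\text{almost everywhere.}$$

*Proof.* The boundary of $\operatorname{pr}K$ is null, so we may assume that $z$ is interior. By Alexandrov's theorem [9, §6.4], $f$ and $f_K$ have second-order Taylor expansions at all interior points of $\operatorname{pr}K$ outside a null set $E'$.

For rational $s\in\operatorname{int}I$, the point $z+s\omega$ is interior to $\operatorname{pr}K$ and lies in $E_\eta$ for some rational $\eta>0$. If it lies in $E'$, then $z$ lies in the image of $E'\cap E_\eta$ under the Lipschitz map $z'\mapsto z'-s\nabla f(z')$. These are countably many null sets, and we discard them.

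For the remaining $z$, and for $g\in\{f,f_K\}$, the convex functions
$$(s,w)\mapsto\tau^{-1}\big(g(z+s\omega+\sqrt\tau\,w)-f(z)-s\big)$$
have finite limits for all rational $s\in\operatorname{int}I$ and all $w$. Convex functions that converge on a dense subset of an open convex set converge throughout it, to a convex limit [16, Theorem 10.8]. Call the limits $\theta$ and $\theta_K$.

For $s\in\operatorname{int}I$, the body $K$ coincides with the epigraph of $f_K$ near $x_0+s(\omega,1)$. For $s\notin I$, the point $\Psi_\tau(s,w,a)$ is eventually outside $K$. The lemma follows. ∎

*Proof of Proposition 5.1.* By (5.4), it suffices to show that $N_\lambda^{-1}\operatorname{Var}F$ converges to a finite limit. Let
$$\zeta(x,\mathcal X)=\xi(x,\mathcal X)\,\mathbf 1\{\xi(x,\mathcal X)>\varepsilon,\ h(x)\le T\tau\},$$
which vanishes for $x\notin U$. The Mecke formula gives
$$\operatorname{Var}F=\lambda\int_K\Big(\mathbb E\zeta(x,\mathcal P)^2+\lambda\int_K\gamma(x,x')\,dx'\Big)dx,$$
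where
$$\gamma(x,x')=\mathbb E\big[\zeta(x,\mathcal P\cup\{x'\})\,\zeta(x',\mathcal P\cup\{x\})\big]-\mathbb E\zeta(x,\mathcal P)\,\mathbb E\zeta(x',\mathcal P).$$

Suppose $x,x'\in U$ and $x'\notin\Pi_k(x)$. By (5.3), $A(x)\cap A(x')\subseteq Y_k$, so this intersection contains neither $x$ nor $x'$. Thus $\gamma(x,x')$ is the covariance of $\zeta(x,\mathcal P)$ and $\zeta(x',\mathcal P)$. Deleting the Poisson points in the intersection makes these bounded variables independent. Hence $|\gamma(x,x')|\le C\lambda|A(x)\cap A(x')|$. Such pairs contribute at most $C\lambda\int_{Y_k}m^2$ in total. By (5.2), it suffices to prove convergence with $x'$ restricted to $\Pi_k(x)$, for each fixed $k$.

Write $x=(z,f(z)+\tau a)$. After division by $N_\lambda$, the restricted expression is
$$\int_{\operatorname{pr}K}\int_0^T\mathbf 1\{x\in K\}\Big(\mathbb E\zeta(x,\mathcal P)^2+\lambda\int_{\Pi_k(x)}\gamma(x,x')\,dx'\Big)\,da\,dz. \tag{5.6}$$
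The integrand is bounded by $C_k$, so we need only show that it converges almost everywhere.

If $x\in K_\varepsilon$ for arbitrarily small $\tau$, then $(z,f(z))\in\Sigma$ by compactness. So for $z\notin\operatorname{pr}\Sigma$ the integrand is eventually zero.

Otherwise take $z$ as in Lemma 5.3. Then $x=\Psi_\tau(0,0,a)$ lies in $K$ for small $\tau$, and $\omega(x)=\omega$. In local coordinates, $\Pi_k(x)$ is the intersection of $K$ with a fixed set. By (5.5), the sets $\Pi_k(x)$, $A(x)$ and $A(x')$, for $x'\in\Pi_k(x)$, all lie in a fixed bounded region.

Realize $\mathcal P$ as the restriction to $K$ of one fixed unit-intensity process in local coordinates. For almost every position of $x'$, almost surely, each of the following is eventually constant for the finitely many points involved:

- membership of $K$ and of $\{h\le T\tau\}$, by Lemma 5.3;
- the cone relations, by (5.5);
- the comparisons of distances with each other and with $\varepsilon$.

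The values of $\zeta$ therefore converge almost surely, and bounded convergence completes the proof. ∎

### 5.5 The boundary variance

The last proof shows that $b=0$ if $|\operatorname{pr}\Sigma|=0$. For the converse, we show that a vanishing variance would limit the growth of the mean.

**Proposition 5.4.** *If $|\operatorname{pr}\Sigma|>0$, then $b>0$.*

*Proof.* Here constants do not depend on $\varepsilon$. Put $\mathcal M_\varepsilon(\lambda)=\mathbb E\mathcal L(\varepsilon,\infty]$. We first show that
$$\liminf_{\lambda\to\infty}N_\lambda^{-1}\mathcal M_\varepsilon(\lambda)\longrightarrow\infty\qquad(\varepsilon\to0). \tag{5.7}$$

Take $z$ as in Lemma 5.3, and let $x=\Psi_\tau(0,0,a)$. By (2.5), the points $(s,w,a')$ of $A(x)$ within distance $r$ of $x$ satisfy $|s|\le Cr$, $0\le a'\le a$ and $|w|^2\le Cra$. The mean number of Poisson points among them is at most $C(ra)^{d/2}$. This is at most $1/4$ for $r=c_1/a$, with $c_1$ a small constant.

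On the other hand, take a compact interval of negative values $s$ in $\operatorname{int}I$, and a small ball of values $w$. For $a\ge1$, Lemma 5.3 and (5.5) show that almost every such point with $a/4\le a'\le a/2$ is eventually in $A(x)$. So $\liminf_\lambda\lambda|A(x)|\to\infty$ as $a\to\infty$.

It follows that $\liminf_\lambda\mathbb P(\xi(x,\mathcal P)>c_1/a)\ge1/2$ for all large $a$. Now
$$N_\lambda^{-1}\mathcal M_\varepsilon(\lambda)=\iint\mathbf 1\{x\in K\}\,\mathbb E\big[\xi(x,\mathcal P)\mathbf 1\{\xi(x,\mathcal P)>\varepsilon\}\big]\,da\,dz.$$
Since $\int^\infty da/a=\infty$, Fatou's lemma and monotone convergence give (5.7).

Suppose now that $b=0$. By (4.1), $\operatorname{Var}\mathcal L(\varepsilon,\infty]\le C\varepsilon N_\lambda$ for large $\lambda$. The set $Y'=\{y\in K:\delta(y)\le\tau/\varepsilon\}$ satisfies $\lambda|Y'|\le CN_\lambda/\varepsilon$. So the Cauchy–Schwarz inequality gives
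$$\operatorname{Cov}\big(\mathcal L(\varepsilon,\infty],\mathcal P(Y')\big)\le CN_\lambda.$$

Next, $D_y\mathcal L(\varepsilon,\infty]$ is at most the total length of the edges longer than $\varepsilon$ that are incident to $y$ in the graph on $\mathcal P\cup\{y\}$. By (2.2) and the Mecke formula, $\operatorname{Cov}(\mathcal L(\varepsilon,\infty],\mathcal P(K\setminus Y'))$ is thus at most twice the mean total length of the edges longer than $\varepsilon$ with an endpoint outside $Y'$.

Consider those with length in $(r,2r]$, where $r=2^j\varepsilon\le\operatorname{diam}K$, and localize as in the proof of Theorem 2.6. For large $\lambda$, if such an edge starts in $\Gamma$, then the ball of radius $\tau/\varepsilon$ about one of its endpoints lies in $K\cap\Gamma^*$. So its starting point has height at least
$$c\tau/(\varepsilon r)=c(r/\varepsilon)\mu^{-2/d}$$
in the body $r^{-1}(K\cap\Gamma^*)$, where $\mu=\lambda r^d$. By Corollary 2.5(c), the $O(r^{1-d})$ boundary cubes contribute mean length at most
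$$Cr^{1-d}\cdot r\cdot\mu^{1-2/d}(\varepsilon/r)^{2/(d-2)}=CN_\lambda\,2^{-2j/(d-2)}.$$
By Corollary 2.5(a), the interior cubes contribute $o(1)$.

Sum over $j$, add the two covariances, and use (2.2). We obtain $\lambda\mathcal M_\varepsilon'(\lambda)\le C\lambda^{1-2/d}$ for all $\lambda\ge\lambda_0(\varepsilon)$. Since $d\ge3$, integration gives $\limsup_\lambda N_\lambda^{-1}\mathcal M_\varepsilon(\lambda)\le C$, uniformly in $\varepsilon$. This contradicts (5.7). ∎

*Proof of (1.1).* Let $K$ be a polytope. At relative interior points of an aligned facet, $\theta=\theta_K=0$. The limit of the integrand in (5.6) is then computed from a unit-intensity process on $I\times\omega^\perp\times[0,T]$, with cone $\{s\ge0,\ a\ge0,\ |w|^2\le2sa\}$. In this model, dependence has bounded range in $w$, so the restriction to $\Pi_k(x)$ has no effect for large $k$.

Integrating first along each chord, we obtain
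$$b_{\varepsilon,T}=\sum_{\mathcal F\text{ aligned}}\int_{\omega^\perp}\psi_{\varepsilon,T}(l_{\mathcal F}(w))\,dw.$$
Here $l_{\mathcal F}(w)$ is the length of the chord of $\operatorname{pr}\mathcal F$ on the line $w+\mathbb R\omega$, and the function $\psi_{\varepsilon,T}$ depends only on $\varepsilon,T,d,\phi$. The map $(s,w,a)\mapsto(s/l,w,la)$ preserves volume and the cone, and divides edge lengths by $l$. Therefore
$$\psi_{\varepsilon,T}(l)=l^2\,\psi_{\varepsilon/l,\,lT}(1).$$

Let $K_0$ be a pyramid whose only aligned facet is its base, where the base projects onto a unit cube with an edge parallel to $\omega$. Then $\psi_{\varepsilon,T}(1)=b_{\varepsilon,T}(K_0)$. This is bounded uniformly in $\varepsilon$ and $T$, by Theorem 2.6. Its iterated limit $b(K_0)$ is positive, by Proposition 5.4. Dominated convergence gives
$$b=b(K_0)\sum_{\mathcal F}\int l_{\mathcal F}(w)^2\,dw.$$
In the original coordinates, each integral equals $\int_{\mathcal F}\chi_{\mathcal F}$ times a positive factor depending only on $d$ and $\phi$. ∎

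This completes the proof of Theorem 4.1.

## 6 Asymptotic independence

*Proof of Theorem 1.4.* Fix $M,\varepsilon,T$, and take $X_\lambda$ and $U$ from Theorems 3.1 and 4.1. The sum $\mathcal L^{X_\lambda}(0,M\lambda^{-1/d}]$ depends only on the Poisson points with $\delta>\lambda^{-1/d}$. The sum $\mathcal L^U(\varepsilon,\infty]$ depends only on those with $\delta\le CT\lambda^{-2/d}$. For large $\lambda$ the two sums are therefore independent. Their total, centred and scaled, converges in $\mathrm d_2$ to the independent sum $\sigma_M|K|^{1/2}Z+V_{\varepsilon,T}$.

The rest of $\mathcal L_\lambda$ is
$$\mathcal L^{K\setminus X_\lambda}(0,M\lambda^{-1/d}]+\mathcal L(M\lambda^{-1/d},\varepsilon]+\mathcal L^{K\setminus U}(\varepsilon,\infty].$$
Its three terms are controlled by Theorems 3.1, 2.6 and 4.1(a), respectively. Hence
$$\limsup_{T\to\infty}\limsup_{\lambda\to\infty}\ \mathrm d_2\Big(N_\lambda^{-1/2}\widetilde{\mathcal L}_\lambda,\ \sigma_M|K|^{1/2}Z+V_{\varepsilon,T}\Big)\le C(\varepsilon+e^{-cM})^{1/2}.$$
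Let $\varepsilon\to0$ and $M\to\infty$, and use Theorems 3.1 and 4.1(d). This gives convergence in $\mathrm d_2$, and hence in distribution and of variances. ∎

*Proof of Theorem 1.5.* Lemma 2.1, the localization in Theorem 2.6, and Section 3 apply to any closed cone with non-empty interior, with $\sigma_M$ depending on the cone. Only the bound on $\rho_v$ has to be supplied.

The localized bodies are now boxes. In a box, $|A(x)|$ is the product of the distances from $x$ to the $d$ lower facets. So $|S_v|\le Cv\log^{d-1}(2+1/v)$, and (2.3) gives $\rho_v(S_v)\le Cv^{3/4}\le Cv^{2/d}$. Thus Corollary 2.5(a) and Theorems 2.6 and 3.1 remain valid.

The same bound and Lemma 2.1 give $\operatorname{Var}\mathcal L(\varepsilon,\infty]=O(\lambda^{1/4})=o(N_\lambda)$ for each fixed $\varepsilon$. The preceding proof now applies with $U=\emptyset$. ∎
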